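\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}{Definition}[section]
\newenvironment{proof}{\noindent{\it Proof.}\ }{\hfill Q.E.D.\par\medskip}
\newcommand{\att}{A_2^{(2)}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\bE}{\bar{\cal E}}
\newcommand{\bF}{\bar{\cal F}}
\newcommand{\bR}{\bar R}
\newcommand{\hL}{\widehat L}
\newcommand{\me}{{\sf e}}
\newcommand{\hf}{\tfrac12}
\newcommand{\thf}{\tfrac32}
\DeclareMathOperator*{\Res}{Res}

\title{\bf The $RLL$-Relation of the Elliptic Algebra $U_{q,p}(\att)$\\
from Difference Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new proof of the theorem of Kojima and Konno that the $L$-operator
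built from the half currents of $U_{q,p}(\att)$ satisfies the $RLL$-relation
with the $R$-matrix of the $\att$ face model, at any level. The triangular
factors of the $L$-operator obey first order difference equations. The
$RLL$-relation splits into three matrix identities, and each follows from
these equations because a periodic function cannot grow exponentially.
No commutation relation between two half currents is needed.
\end{abstract}

\section{Introduction}

A face type elliptic quantum group can be presented by an $L$-operator subject
to a dynamical $RLL$-relation \cite{Felder,JKOS1}, or by currents
\cite{EF,Konno,JKOS2}. To pass from the currents to the $L$-operator, one
integrates them against theta functions and takes the resulting half currents
as Gauss components. This was done for $\widehat{\mathfrak{sl}}_2$ in
\cite{EF,JKOS2}; for higher rank see \cite{KK1,Konno2}. Kojima and Konno
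\cite{KK} treated the twisted algebra $U_{q,p}(\att)$. Their main result,
Theorem 5.1, is the $RLL$-relation with the $R$-matrix of Kuniba's face model
\cite{Kuniba}.

The argument of \cite{KK} starts from thirteen commutation relations among the
half currents. The hardest of them require a four-term theta function identity,
valid after symmetrization. These relations are then to be compared with the
$RLL$-relation. The latter has $81$ components, some of them cubic or quartic
in a single current, and the comparison is not written out. We have found no
other proof in the literature.

In this paper we work with the Gauss factors of $\hL=\cF\cK\cE$ as whole
matrices. One identity moves $\cE^{(1)}$ past $\cF^{(2)}$ in
$\hL^{(1)}\hL^{(2)}$, a second moves the $R$-matrix past the $\cF$'s, and a
third is the transpose of the second. All three have the same proof. Under a
shift of a spectral parameter by a period, the difference of the two sides is
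multiplied by a unipotent matrix. Its lowest non-zero entry is therefore
periodic in both parameters, which contradicts its homogeneity. The only
entries left over contain no currents, and they give the Gauss decomposition of
the $R$-matrix. The theta function calculations are confined to two short
appendices.

Several ideas come from earlier work. The three identities are a matrix form of
the statement that $\cF$ and $\cE$ twist the Drinfeld coproduct into the
standard one. Enriquez and Felder \cite{EF} proved this for elliptic
$\mathfrak{sl}_2$, using Hopf duality and PBW bases. In the trigonometric case
it is proved in \cite{EKP}, and for $\att$ by Khoroshkin and Shapiro
\cite{KS,Shapiro} with the help of the universal $R$-matrix. Deriving a cocycle
identity from uniqueness for a linear equation is the method of
\cite{ABRR,JKOS1}. Triangular matrices of total currents appear in \cite{DK1},
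and the symmetrization of kernels in \cite{AJMP}. Our contribution is the direct
argument by difference equations, which uses neither Hopf algebra theory nor PBW
bases. From \cite{KK} we take only the algebra with its realization, and the
formulae defining $R$ and $\hL$. Some constants and contours printed there need
correction; we list the changes in Section 3.1.

Section 2 recalls the $R$-matrix and the currents. Section 3 defines the half
currents and derives their difference equations. The $RLL$-relation is proved
in Section 4, and Section 5 contains some comments. Appendix A compares two
integral kernels, and Appendix B decomposes the $R$-matrix.

\section{The Elliptic Algebra $U_{q,p}(\att)$}

\subsection{Notations}

Let $0<q<1$, $r>0$, $r^*=r-c>0$ and $p=q^{2r}$. A star on a function means that
$r$ is replaced by $r^*$. With
$\Theta_p(z)=(z;p)_\infty(p/z;p)_\infty(p;p)_\infty$ we put
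\[
[u]=q^{u^2/r-u}\Theta_p(q^{2u}),\qquad [u]_+=q^{u^2/r-u}\Theta_p(-q^{2u}).
\]
The first function is odd with $[u+r]=-[u]$, and the second is even with
$[u+r]_+=[u]_+$. Under the shift by $\omega=-\pi i/\log q$, both are multiplied
by $-e^{-\pi i(2u+\omega)/r}$. We say that $g$ has {\it exponent} $b$ if
$g(u+r)=g(u)$ and $g(u+\omega)=e^{-2\pi ib/r}g(u)$. For
$b\notin r\mathbb Z+\omega\mathbb Z$, such a function is determined by its polar
parts.

Integrals $\oint$ and residues in a variable $t$ are taken with respect to
$dz/2\pi iz$, where $z=q^{2t}$. A circle in $z$ is a vertical line in $t$, and
its inside lies to the right. Thus moving a contour to the left adds the
residues that it crosses. We put $t_{ij}=t_i-t_j$ and
\begin{gather*}
\eta=\Res_{t=v}\frac{[1]}{[v-t]},\qquad
\gamma_s(y)=\frac{[y+s+\hf]_+[1]}{[y][s+\hf]_+},\qquad
\zeta(y)=\frac{[y+1][y-\hf]}{[y]},\\
\phi_+(y)=-\frac{[y-\thf]}{[y-\hf]},\qquad
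\phi_0(y)=\frac{[y+\hf][y-1]}{[y-\hf][y]},\qquad
\phi_-(y)=-\frac{[y+1]}{[y]}.
\end{gather*}
Note that $\zeta(\hf)=0$ and $\zeta(-\hf)=[1]$.

The basis of $V=\mathbb C^3$ is labelled by the weights $+,0,-$, and $\me_{ij}$
are the matrix units. We set $\Phi={\rm diag}(\phi_+,\phi_0,\phi_-)$ and
$\Sigma={\rm diag}(1,-1,1)$. On $V\otimes V$, $\Pi$ is the flip and $\sf h$ is
the total weight.

\subsection{The $R$-matrix}

The $R$-matrix is $R^+(u,s)=\rho^+(u)\bR(u,s)$. Write $R_{ij}^{mn}$ for the
entry of $\bR$ in row $(ij)$ and column $(mn)$. It vanishes unless $i+j=m+n$,
and $R_{++}^{++}=R_{--}^{--}=1$. For $(i,j,s')=(+,0,s+\hf)$ and $(0,-,s-\hf)$,
\[
R_{ji}^{ji}=-\frac{[u]}{[u+1]},\quad
R_{ij}^{ij}=\frac{[s'+1]_+[s'-1]_+}{[s']_+^2}R_{ji}^{ji},\quad
R_{ij}^{ji}=\frac{[s'+u]_+[1]}{[s']_+[u+1]},\quad
R_{ji}^{ij}=\frac{[s'-u]_+[1]}{[s']_+[u+1]}.
\]
In weight zero, with $G_s^\pm=-[2s\pm2][s]_+/([2s][s\pm1]_+)$,
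\begin{align*}
R_{-+}^{-+}&=\frac{[u][u+\hf]}{[u+1][u+\thf]},\qquad\qquad\qquad\quad
R_{+-}^{+-}=G_s^+G_s^-R_{-+}^{-+},\\
R_{00}^{-+}&=-\frac{[s+1+u]_+[1][u]}{[s+\hf]_+[u+1][u+\thf]},\qquad\quad
R_{+-}^{00}=G_s^-\frac{[s+\hf]_+^2}{[s-\hf]_+^2}R_{00}^{-+},\\
R_{+-}^{-+}&=\frac{[2s-1+u][1]}{[2s-1][u+1]}
-G_s^-\frac{[2s+\hf+u][u][1]}{[2s-1][u+1][u+\thf]},\\
R_{00}^{00}&=\frac{[u+3][1][\thf-u]}{[3][u+1][u+\thf]}
+\left(G_s^+\frac{[s-\frac52]_+}{[s+\hf]_+}
+G_s^-\frac{[s+\frac52]_+}{[s-\hf]_+}\right)\frac{[1][u]}{[3][u+1]}.
\end{align*}
The entries $R_{-+}^{00},R_{00}^{+-},R_{-+}^{+-}$ are obtained from
$R_{00}^{-+},R_{+-}^{00},R_{+-}^{-+}$ by $s\to-s$. By inspection,
\begin{equation}\label{Rsym}
\bR(u,s)^t=\bR(u,-s-{\sf h}),\qquad
\bR(u+r,s)=\Sigma^{(i)}\bR(u,s)\Sigma^{(i)}\quad(i=1,2).
\end{equation}
Up to a diagonal conjugation independent of $u$, $\Pi\bR$ is the matrix of
Boltzmann weights of \cite{Kuniba,WNS}. The one property that we quote is their
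inversion relation (see also \cite[Section 2.1]{HJKOS})
\begin{equation}\label{inv}
\bR(u,s)\,\Pi\,\bR(-u,s)\,\Pi=1 .
\end{equation}
The scalar factor is
\[
\rho^+(u)=-q^{1+2u/r}\frac{\xi(q^{-2u})}{\xi(pq^{2u})},\qquad
\xi(x)=\frac{\{x\}\{qx\}\{q^5x\}\{q^6x\}}{\{q^2x\}\{q^3x\}^2\{q^4x\}},\qquad
\{x\}=(x;p,q^6)_\infty .
\]
We set $\rho=\rho^{+*}/\rho^+$. Since
$\xi(x)\xi(q^2x)/\xi(qx)=(x;p)_\infty/(q^2x;p)_\infty$, we have
\begin{equation}\label{rho}
\rho^+(u)\rho^+(u+1)=\phi_-(u)\rho^+(u+\hf),\qquad \rho(0)=1 .
\end{equation}
Finally, let $D(u)$ be the diagonal matrix on $V\otimes V$ with entries
\[
D_{\pm\pm}=1,\quad D_{-0}=D_{0+}=-\frac{[u]}{[u+1]},\quad
D_{00}=-\frac{[u-\hf]}{[u+\hf]},\quad D_{-+}=R_{-+}^{-+},
\]
and $D_{ji}(u)=D_{ij}(-u)^{-1}$. They satisfy
\begin{equation}\label{Drec}
\frac{D_{i-}}{D_{i0}}=\phi_i(u),\quad
\frac{D_{i0}}{D_{i+}}=\phi_i(u+\hf),\quad
\frac{D_{0j}}{D_{-j}}=\phi_j(-u),\quad
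\frac{D_{+j}}{D_{0j}}=\phi_j(\hf-u).
\end{equation}

\subsection{Elliptic currents}

Let $M$ be a highest weight $U_q(\att)$-module of level $c$. The currents of
\cite[Section 3]{KK} act on $\bigoplus_{n\in\mathbb Z}M\otimes e^{nQ}$, where
$[P,Q]=1$. We put $k=P+h/2$, and write $F(t)$, $E(t)$, $K_-(t)$, $H(t)$ for
their $F(q^{2t})$, $E(q^{2t+c})$, $K(q^{2t+r+1})^{-1}$, $H(q^{2t+r})$.

The current $F$ lowers $k$ by one and commutes with $P$, while $E$ lowers $P$ by
one and commutes with $k$. Their multivalued factors, written on the right, are
$q^{2t(k-1/2)/r}$ and $q^{-2t(P-1/2)/r^*}$. The current $K_-^{-1}$ lowers both
$k$ and $P$, and carries both factors. The defining relations are
\begin{gather}
K_-(u)F(t)=\phi_-(u-t)F(t)K_-(u),\qquad
E(t)K_-(u)=\phi^*_-(u-t)K_-(u)E(t),\nonumber\\
K_-(u_1)K_-(u_2)=\rho(u_1-u_2)K_-(u_2)K_-(u_1),\nonumber\\
\zeta(t_{12})F(t_1)F(t_2)\ \text{ and }\ \zeta^*(t_{12})E(t_2)E(t_1)\
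\text{ are symmetric in }t_1,t_2,\nonumber\\
[E(s),F(t)]=\frac{\delta(q^{2(s-t)})H(t)-\delta(q^{2(s-t+c)})H(t-r)}{q-q^{-1}},
\label{EF}
\end{gather}
together with the Serre relations. Here
$H(t)=\kappa K_-(t)^{-1}K_-(t-\hf)K_-(t-1)^{-1}$ with a non-zero constant
$\kappa$.

As usual, an identity among currents and their integrals means an identity of
analytically continued matrix elements. These are meromorphic in $r$ and $P$,
the contours being deformed so that no pole changes sides. On Verma modules they
are also continuous in $c$, and $M$ is a quotient of a Verma module. So it is
enough to prove the $RLL$-relation when
\[
c\ne0,\qquad P\text{ is generic},\qquad r\text{ is large},
\]
and we assume this from now on. Inequalities between real parts are understood
with a margin independent of $r$, and $u\approx v$ means that ${\rm Re}(u-v)$ is
bounded independently of $r$. Let $S(u)$ be the strip
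${\rm Re}\,u<{\rm Re}\,t<{\rm Re}\,u+r$. We use three standard properties of the
currents.
\begin{itemize}
\item[(C1)] Give $E(t)$ and $F(t)$ the position ${\rm Re}\,t$. Give
$K_-(u)^{\pm1}$ and $H(u)$ any position in $S(u)$. Call a product {\it ordered}
if the positions can be chosen to increase from left to right. Ordered products
converge and are holomorphic.
\item[(C2)] For $|{\rm Re}\,t_{ij}|<r$, the symmetric function
$\prod_{i<j}\zeta(t_{ij})\,F(t_1)\cdots F(t_n)$ is holomorphic. For $n=3$ it
vanishes at $(t,t+\hf,t+1)$. The same holds for
$\prod_{i<j}\zeta^*(t_{ij})\,E(t_n)\cdots E(t_1)$.
\item[(C3)] Suppose that a product of currents lowers $k$ by $n$ and $P$ by $m$.
If all its arguments are translated by $\epsilon$, a matrix element between
weight vectors is multiplied by $q^{2\sigma\epsilon}$, where
$\sigma=(n/r-m/r^*)P+{\rm const}$.
\end{itemize}
Indeed, the elliptic currents are Drinfeld currents dressed by exponentials of
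bosons. After normal ordering, a matrix element is a matrix element of Drinfeld
currents times powers and infinite products. With $x=q^{2(t-u)}$, the pairs
$K_-(u)F(t)$ and $F(t)K_-(u)$ contribute $(q^{-2}x;p)_\infty/(x;p)_\infty$ and
$(p/x;p)_\infty/(pq^2/x;p)_\infty$. For $E$ one takes the reciprocals with $p^*$
in place of $p$. The arguments of all other infinite products carry a factor $p$
or $p^*$. This gives (C1), and reduces (C2) to the Drinfeld currents. The
vanishing in (C2) is the analytic form of the Serre relations \cite{DK2},
\cite[Section 4.2]{KS} (the parameter $q$ of \cite{KS} is our $-q$). Property
(C3) follows from the grading and the multivalued factors.

Choose $\lambda$ with $\lambda^2=\rho(\hf)$, and put
\[
K_+(u)=K_-(u-\thf)^{-1},\quad K_0(u)=\lambda K_-(u-\hf)K_-(u-1)^{-1},\quad
\cK={\rm diag}(K_+,K_0,K_-).
\]
Throughout, $x_1=u$ and $x_2=u-\hf$. The defining relations, together with
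\eqref{rho} and \eqref{Drec}, give
\begin{gather}
\cK(u)F(t)\cK(u)^{-1}=\Phi(u-t)F(t),\qquad
\cK(u)^{-1}E(t)\cK(u)=\Phi^*(u-t)E(t),\label{KF}\\
H(x)F(t)=\frac{\zeta(t-x)}{\zeta(x-t)}F(t)H(x),\qquad
E(t)H(x)=\frac{\zeta^*(t-x)}{\zeta^*(x-t)}H(x)E(t),\label{HF}\\
(\rho^+D)(u_1-u_2)\,\cK^{(1)}(u_1)\cK^{(2)}(u_2)
=\cK^{(2)}(u_2)\cK^{(1)}(u_1)\,(\rho^{+*}D^*)(u_1-u_2).\label{KK}
\end{gather}
With all $K_j$ taken at $u$, we also have
\begin{equation}\label{KHK}
K_-H(x_1)K_0^{-1}=K_0H(x_2)K_+^{-1}=\frac\kappa\lambda,\qquad
K_0^{-1}H(x_1)K_-=K_+^{-1}H(x_2)K_0=\frac{\kappa\eta^*}{\lambda\eta}.
\end{equation}
The first pair of equalities uses $\lambda^2=\rho(\hf)$. The second pair follows
from the first and from \eqref{KK} at $u_1=u_2$.

\section{Half Currents}

\subsection{Definition}

We write functions of $k$ to the left of the currents, and functions of $P$ to
the right. Set
\[
f(v)=\oint\gamma_k(v-t)F(t),\qquad e(v)=\oint E(t)\gamma^*_{-P}(v-t),
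\]
with contours in $S(v)$. For a kernel $A(t_1,t_2)$ whose only singularity near
the diagonal is at most a simple pole at $t_2=t_1+\hf$, set
\[
I(A)=\oint\!\!\oint A(t_1,t_2)F(t_1)F(t_2),\qquad
I^*(A)=\oint\!\!\oint E(t_2)E(t_1)A(t_1,t_2).
\]
Both variables run in $S(v)$. In the variable of the right-hand current, the
contour has the poles of the product of currents on its left and the pole of $A$
on its right. In other words, each integral is an ordered integral plus one
residue. We need the kernels
\begin{align*}
A_v&=\frac{[v-t_2+2k+2][1]}{[v-t_2][2k+2]}\,\gamma_k(t_{21}-\hf),\\
B_v&=-\frac{[k+1]_+[1]^2}{[k]_+[k+\hf]_+[2k+2]}\,
\frac{[v-t_1+2k+1][v-t_2+1][t_{12}+k+1]_+}{[v-t_1][v-t_2][t_{12}+\hf]}.
\end{align*}
In $A^*_v$ we also replace $k$ by $-P$.

\begin{df}{\bf (Half currents)}
Let $a,a^*$ be constants with $aa^*\eta^*\kappa=\lambda(q-q^{-1})$. The half
currents are the entries of $\cK(v)$ and of
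\begin{align*}
\cF(v)&=1+af(v-\hf)\,\me_{+0}+af(v)\,\me_{0-}+a^2I(B_v)\,\me_{+-},\\
\cE(v)&=1+a^*e(v-\hf)\,\me_{0+}+a^*e(v)\,\me_{-0}+a^{*2}I^*(A^*_v)\,\me_{-+}.
\end{align*}
\end{df}

\noindent{\it Remark.}
These are the integrals of \cite[Definition 4.1]{KK}, with the following
corrections.
\begin{itemize}
\item[(i)] The multivalued factors of the currents contain $P-\hf$ instead of
$P$, as in \cite{HJKOS}. Otherwise the integrands are not single valued.
\item[(ii)] In the double integrals the pole of the kernel lies inside the
contour, again as in \cite{HJKOS}.
\item[(iii)] The constants of \cite{KK} are taken to be $a_{0-}=a_{+0}=a$ and
$a_{+-}=-a^2$, and likewise for the starred ones. We have inserted the factor
$\lambda$ in $K_0$ and adjusted the condition on $aa^*$.
\end{itemize}

Define the symmetrization of a kernel by
$w[A]=A(t_1,t_2)\zeta(t_{21})+A(t_2,t_1)\zeta(t_{12})$, and put $w_v=w[A_v]$.
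This function is $r$-periodic in $v,t_1,t_2$. Modulo periods, its only poles are
simple ones at $t_1=v$ and $t_2=v$, and
\begin{equation}\label{resw}
\Res_{t_2=v}w_v(t_1,t_2)=\eta\,\gamma_k(v-\hf-t_1)\,\zeta(v-t_1).
\end{equation}

\begin{lem}\label{sym}
$I(A)$ depends only on $w[A]$. In particular $I(B_v)=I(A_v)$.
\end{lem}
\begin{proof}
If $w[A]=0$, then $A/\zeta(t_{12})$ is antisymmetric, and hence so is the
integrand. By (C2), its possible poles near the diagonal are
$t_{21}=\hf,-\hf,1$, and antisymmetry excludes the last one. The contour
separates the other two, so the exchange of $t_1$ and $t_2$ maps it to an
equivalent contour. Thus $I(A)=0$. We check $w[B_v]=w_v$ in Appendix A.
\end{proof}

By {\it transposition} we mean the following operation on formulae: reverse the
order of the operators, transpose the matrices, and exchange
$F\leftrightarrow E$, $k\leftrightarrow-P$, and the starred and unstarred
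functions and constants. It preserves the exchange relations and turns $\cF$
into $\cE$. Each calculation below for $\cF$ has a transposed version for $\cE$,
in which the contours move in the opposite direction. We state both results and
write out the first calculation.

\subsection{Difference equations}

Each spectral parameter $u$ belongs to a copy of $V$. With $\Sigma$ acting on
that copy, put
\[
T_uX=\Sigma\,X|_{u\to u-r}\,\Sigma,\qquad
T^*_uX=\Sigma\,X|_{u\to u-r^*}\,\Sigma .
\]
Introduce the matrices of total currents
\begin{align*}
\bF(u)&=\bigl(1-a\eta F(x_2)\me_{+0}\bigr)\bigl(1-a\eta F(x_1)\me_{0-}\bigr),\\
\bE(u)&=\bigl(1+a^*\eta^*E(x_1)\me_{-0}\bigr)
\bigl(1+a^*\eta^*E(x_2)\me_{0+}\bigr).
\end{align*}
Their corner entries are finite by (C2).

\begin{prop}\label{jump}
$\cF(v)=T_v\cF(v)\cdot\bF(v)$ and $T^*_v\cE(v)=\bE(v)\,\cE(v)$.
\end{prop}
\begin{proof}
The matrix $T_v\cF(v)$ consists of the same integrals as $\cF(v)$, with the
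contours moved to $S(v-r)$. In $I(A_v)$, the integration over $t_1$ gives
$f(t_2-\hf)F(t_2)$, which is holomorphic in $t_2$. So in each integral only one
pole is crossed, and
\begin{equation}\label{J}
-f(v-r)=f(v)+\eta F(v),\qquad I(A_{v-r})=I(A_v)+\eta f(v-\hf)F(v).
\end{equation}
These are the entries of the first equation.
\end{proof}

Next we evaluate one leg of the Drinfeld coproduct in a second copy of $V$,
with parameter $u$. Put
\[
\theta_1(u)=-\frac{a^*\eta^*}{q-q^{-1}}H(x_1)\me_{-0},\qquad
\theta_2(u)=-\frac{a^*\eta^*}{q-q^{-1}}H(x_2)\me_{0+}.
\]
By \eqref{KHK} and the condition on $aa^*$,
\begin{equation}\label{Ktheta}
\cK(u)\theta_1(u)\cK(u)^{-1}=-\me_{-0}/a,\qquad
\cK(u)\theta_2(u)\cK(u)^{-1}=-\me_{0+}/a .
\end{equation}
The transposed formulae hold for the transposes $\theta^*_i(u)$. Informally, we
want to replace $F(t)$ by $F(t)+\sum_i\delta(q^{2(t-x_i)})\theta_i$. The precise
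definition is as follows.

\begin{df}
For $|{\rm Re}(u-v)|<r$, let $\Delta_u\cF(v)$ be the matrix obtained from
$\cF(v)$ by replacing $f$ and $I(A_v)$ with
\begin{align}
\Delta_uf(v)&=f(v)+\sum_{i=1,2}\gamma_k(v-x_i)\,\theta_i,\nonumber\\
\Delta_uI(A_v)&=I(A_v)
+\sum_{i=1,2}\oint\frac{w_v(x_i,t)}{\zeta(x_i-t)}F(t)\,\theta_i
+\frac{w_v(x_1,x_2)}{[1]}\,\theta_1\theta_2 .\label{DI}
\end{align}
The contour lies in $S(u)\cap S(v)$. Define $\Delta_u\cE(v)$ by transposition,
and set
\[
\Delta'_u\cF(v)=\cK(u)\,\Delta_u\cF(v)\,\cK(u)^{-1},\qquad
\Delta'_u\cE(v)=\cK(u)^{-1}\Delta_u\cE(v)\,\cK(u).
\]
\end{df}

Write $F[\psi]=\oint\psi(t)F(t)$ for a Fourier mode of $F$. Here $\psi$ is a
power of $q^{2t}$, depending on $k$, which makes the integrand single valued.

\begin{lem}\label{subst}
Let $u-v\approx r/2$. The entries of $\cF(v)$ are convergent series of monomials
in the modes $F[\psi]$, with coefficients depending on $k$. The matrices
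$\Delta_u\cF(v)$, $T_u\Delta_u\cF(v)$ and $T^*_u\Delta_u\cF(v)$ are obtained
from these series by replacing $F[\psi]$ with, respectively,
\begin{gather*}
X=F[\psi]+\sum_i\psi(x_i)\theta_i(u),\qquad
X^-=F[\psi]+\sum_i\psi(x_i)\theta_i(u-r),\\
X^{-*}=F[\psi]+\sum_i\psi(x_i+c)\theta_i(u-r^*).
\end{gather*}
\end{lem}
\begin{proof}
For $f$, expand $\gamma_k(v-t)$ in $S(v)$. For the corner entry, choose a
Laurent polynomial $\chi(y)$ in $q^{2y}$ with $\chi(y)+\chi(-y)=1$ and
$\chi(1)=\chi(-\hf)=0$. It is enough to add to $\hf$ a suitable combination of
$q^{2y}-q^{-2y}$ and $q^{4y}-q^{-4y}$. The kernel
\[
\hat A=w_v(t_1,t_2)\,\chi(t_{12})/\zeta(t_{21})
\]
is holomorphic on $S(v)\times S(v)$, and $w[\hat A]=w_v$. By Lemma \ref{sym},
its Laurent expansion expresses $I(A_v)$ as a series in the modes.

Now substitute $X$. The terms linear in $\theta_i$ are
$\oint\bigl(\hat A(x_i,t)\theta_iF(t)+\hat A(t,x_i)F(t)\theta_i\bigr)$, and
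\eqref{HF} turns them into the middle terms of \eqref{DI}. The only quadratic
term is $\hat A(x_1,x_2)\theta_1\theta_2$, and
$\hat A(x_1,x_2)=w_v(x_1,x_2)/[1]$.

In $X^-$ and $X^{-*}$, the argument of $\psi$ exceeds that of $H$ by $r$. This
shift changes the signs of $\gamma_k$ and $\zeta$ and preserves $w_v$. So it
changes the sign of the terms linear in $\theta_i$, as conjugation by $\Sigma$
does.
\end{proof}

\begin{prop}\label{diff}
For $v-u\approx r/2$,
\begin{equation}\label{a}
\Delta_u\cF(v)=T_v\Delta_u\cF(v)\cdot\bF(v),\qquad
T^*_v\Delta_u\cE(v)=\bE(v)\,\Delta_u\cE(v).
\end{equation}
For $u-v\approx r/2$,
\begin{align}
\bE(u)\,\Delta_u\cF(v)&=T^*_u\Delta_u\cF(v)\cdot\bE(u),&
\bF(u)\,\Delta_u\cE(v)&=T_u\Delta_u\cE(v)\cdot\bF(u),\label{b}\\
\bF(u)\,\Delta'_u\cF(v)&=T_u\Delta'_u\cF(v)\cdot\bF(u),&
\bE(u)\,\Delta'_u\cE(v)&=T^*_u\Delta'_u\cE(v)\cdot\bE(u).\label{c}
\end{align}
\end{prop}
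\begin{proof}
We first show \eqref{a}. Replacing $v$ by $v-r$ in \eqref{DI} moves the middle
contour across $t=v$. By \eqref{resw} and \eqref{HF}, the residue is
$\eta\gamma_k(v-\hf-x_i)\theta_iF(v)$. The last term of \eqref{DI} is periodic
and $\gamma_k$ is antiperiodic. Hence \eqref{J} remains true with $\Delta_uf$
and $\Delta_uI$ in place of $f$ and $I$, and this is \eqref{a}.

For the other two equations we use Lemma \ref{subst}. The matrix $\bE(u)$
commutes with $k$, and $\bF(u)$ commutes with $\cK(u)k\,\cK(u)^{-1}$. It is
therefore enough to treat a single mode.

For \eqref{b} we must show $\bE X=X^{-*}\bE$. By \eqref{EF},
\[
(q-q^{-1})\,[E(x_i),F[\psi]]=\psi(x_i)H(x_i)-\psi(x_i+c)H(x_i-r^*).
\]
This gives the entries $(-,0)$ and $(0,+)$. By the Leibniz rule, it also gives
the corner entry provided that
\[
H(x_1)E(x_2)=0,\qquad E(x_1)H(x_2-r^*)=0 .
\]
In the opposite order these products are finite by (C1). So they vanish by
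\eqref{HF} and $\zeta^*(\hf)=0$. (In the transposed calculation the vanishing
products are $H(x_2)F(x_1)$ and $F(x_2)H(x_1-r)$.)

For \eqref{c}, formulae \eqref{KF} and \eqref{Ktheta} give
\[
\cK(u)X\cK(u)^{-1}=\oint\psi(t)\Phi(u-t)F(t)
-\frac1a\bigl(\psi(x_1)\me_{-0}+\psi(x_2)\me_{0+}\bigr),
\]
with the contour in $S(u)$. The conjugate of $X^-$ by $\cK(u-r)$ is the same
expression with the contour in $S(u-r)$. Put $y=u-t$. Since
$\phi_0/\phi_-=\zeta(-y)/\zeta(y)$ and
$\phi_+/\phi_0=\zeta(\hf-y)/\zeta(y-\hf)$, we have
\[
J(t):=\bF(u)\,\Phi(y)F(t)=\Phi(y)F(t)\,\bF(u).
\]
By (C2), the entries $(0,-)$, $(+,0)$, $(+,-)$ of $J$ are holomorphic multiples
of
\[
\frac{\phi_-(y)}{\zeta(y)}=-\frac1{[y-\hf]},\qquad
\frac{\phi_0(y)}{\zeta(y-\hf)}=\frac1{[y]},\qquad
\frac{\phi_-(y)}{\zeta(y)\zeta(y-\hf)}=-\frac1{[y+\hf][y-1]}.
\]
The vanishing condition in (C2) removes both poles of the last entry. So the
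only poles between the two contours are $t=x_1$ and $t=x_2$. With
$F_i=F(x_i)$, the residues are
\begin{align*}
\Res_{t=x_1}J&=\eta F_1(\me_{00}-\me_{--})-a\eta^2F_2F_1\me_{+0}
=-[\bF,\me_{-0}]/a,\\
\Res_{t=x_2}J&=\eta F_2(\me_{++}-\me_{00})+a\eta^2F_2F_1\me_{0-}
=-[\bF,\me_{0+}]/a .
\end{align*}
Moving the contour from $S(u)$ to $S(u-r)$ now gives \eqref{c} for one mode.
\end{proof}

\section{The $L$-operator and the $RLL$-relation}

\begin{df}
The $L$-operator of $U_{q,p}(\att)$ is $\hL^+(u)=\cF(u)\cK(u)\cE(u)$.
\end{df}

\begin{thm}[{\cite[Theorem 5.1]{KK}}]\label{main}
On every highest weight module, at any level,
\[
R^+(u_1-u_2,P+h/2)\,\hL^{+(1)}(u_1)\hL^{+(2)}(u_2)
=\hL^{+(2)}(u_2)\hL^{+(1)}(u_1)\,R^{+*}(u_1-u_2,P-{\sf h}).
\]
\end{thm}

From now on $u=u_1-u_2$. A subscript $i$ indicates the $i$-th copy of $V$ and
the parameter $u_i$, as in $\cF_i$, $T_i$ and $\Delta_i$. For
$|{\rm Re}\,u|<r$, all the factors in the identities below can be placed in
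$S(u_1)\cap S(u_2)$. Their products are thus ordered, and are meromorphic in
this range.

\begin{lem}\label{van}
Let $y(u_1,u_2)$ be meromorphic for $|{\rm Re}\,u|<r$. Assume that
$y(u_1+\epsilon,u_2+\epsilon)=q^{2\sigma\epsilon}y(u_1,u_2)$ with
${\rm Re}\,\sigma\ne0$, and that for some $r_1,r_2\in\{r,r^*\}$
\[
y(u_1-r_1,u_2)=\pm y(u_1,u_2)\ \ (u\approx r/2),\qquad
y(u_1,u_2-r_2)=\pm y(u_1,u_2)\ \ (u\approx-r/2).
\]
Then $y=0$.
\end{lem}
\begin{proof}
The first equation continues $g(u)=y(u,0)$ to a meromorphic function on
$\mathbb C$ of period $2r_1$. So $g$ is bounded on any horizontal line that
avoids its poles. The second equation reads
$g(u+r_2)=\pm q^{2\sigma r_2}g(u)$. Since $|q^{2\sigma r_2}|\ne1$, the function
$g$ vanishes on that line.
\end{proof}

\begin{prop}\label{cross}
$\cE_1\cF_2=\Delta_1\cF_2\cdot\Delta_2\cE_1$.
\end{prop}
\begin{proof}
Let $Y$ be the difference of the two sides. Proposition \ref{jump}, \eqref{a}
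and \eqref{b} give
\[
T_1^*Y=\bE_1Y\quad(u\approx r/2),\qquad Y=T_2Y\cdot\bF_2\quad(u\approx-r/2).
\]
For instance, for $u\approx-r/2$,
\[
\Delta_1\cF_2\cdot\Delta_2\cE_1
=T_2\Delta_1\cF_2\cdot\bF_2\cdot\Delta_2\cE_1
=T_2\Delta_1\cF_2\cdot T_2\Delta_2\cE_1\cdot\bF_2 .
\]
Each product is ordered, because $S(u_1)$ extends to both sides of $u_2$.

Consider an entry of $Y$ lying $m$ steps below the diagonal in the first copy of
$V$ and $n$ steps above it in the second, where $0\le m,n\le2$. It lowers $P$ by
$m$ and $k$ by $n$, and it vanishes if $m=n=0$. Suppose that $Y\ne0$, and take a
non-zero entry with $m+n$ minimal. Since $\bE_1$ and $\bF_2$ are unipotent, this
entry satisfies the two periodicity conditions of Lemma \ref{van}. Moreover
$n/r\ne m/r^*$, because $c\ne0$ and $r$ is large. By (C3), its matrix elements
have ${\rm Re}\,\sigma\ne0$ for generic $P$. So they vanish, a contradiction.
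\end{proof}

For $\{i,j\}=\{1,2\}$, put $\cF_{ij}=\cF_i\cdot\Delta'_i\cF_j$ and
$\cE_{ij}=\Delta'_j\cE_i\cdot\cE_j$. Proposition \ref{cross} then gives
\begin{equation}\label{LL}
\hL^+_1\hL^+_2=\cF_{12}\,\cK_1\cK_2\,\cE_{12},\qquad
\hL^+_2\hL^+_1=\cF_{21}\,\cK_2\cK_1\,\cE_{21}.
\end{equation}

\begin{prop}\label{chiral}
$\bR(u,k)\,\cF_{12}=\cF_{21}D(u)$ and
$D^*(u)\,\cE_{12}=\cE_{21}\,\bR^*(u,P-{\sf h})$.
\end{prop}
\begin{proof}
By \eqref{KF} and \eqref{Drec}, $\cK_2\bF_1\cK_2^{-1}=D\bF_1D^{-1}$ and
$\cK_1\bF_2\cK_1^{-1}=D^{-1}\bF_2D$. For $u\approx r/2$, Proposition \ref{jump},
\eqref{c} and \eqref{a} therefore give
\[
\cF_{12}=T_1\cF_{12}\cdot\bF_1,\qquad
\cF_{21}=T_1\cF_{21}\cdot D\bF_1D^{-1},
\]
and there are similar equations for $T_2$. The matrices $\bR$ and $D$ are fixed
by $T_1$ and $T_2$, see \eqref{Rsym}. Hence $Z=\bR\cF_{12}-\cF_{21}D$ satisfies
\[
Z=T_1Z\cdot\bF_1\quad(u\approx r/2),\qquad
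Z=T_2Z\cdot D^{-1}\bF_2D\quad(u\approx-r/2).
\]
An entry of $Z$ that raises $\sf h$ by $n$ has degree $n$ in $F$, and by
\eqref{KF} and \eqref{Ktheta} it contains no other current. The entries with
$n=0$ are numerical, and we show in Appendix B that they vanish. A non-zero
entry with $n>0$ minimal would satisfy the hypotheses of Lemma \ref{van}, with
$\sigma=nP/r+{\rm const}$. Thus $Z=0$.

The second identity is the transpose of the first, since
$\bR^*(u,-P)^t=\bR^*(u,P-{\sf h})$ by \eqref{Rsym}.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.}\
Combining \eqref{LL}, Proposition \ref{chiral} and \eqref{KK}, we obtain
\[
R^+\hL^+_1\hL^+_2
=\cF_{21}\,\rho^+D\,\cK_1\cK_2\,\cE_{12}
=\cF_{21}\,\cK_2\cK_1\,\rho^{+*}D^*\,\cE_{12}
=\hL^+_2\hL^+_1R^{+*}.
\]
The restrictions on $u$, $r$, $P$ and $c$ are removed by continuation, as
explained in Section 2.3.\hfill Q.E.D.

\section{Discussion}

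The commutation relations among the half currents, which are the starting point
of \cite{KK}, can now be read off from the components of Theorem \ref{main}. The
Serre relations entered our proof at one place only, to remove two poles from
the corner entry of $J(t)$. The Yang--Baxter equation was not used. As in
\cite{KK}, we have taken the $R$-matrix to be Kuniba's. We do not address the
conjecture made there that it is the image of the universal $R$-matrix of
${\cal B}_{q,\lambda}(\att)$.

\appendix
\section{Comparison of the Two Kernels}

We show that $w[B_v]=w_v$. As functions of $v$, both sides have exponent $2k+2$
and simple poles at $v=t_1$ and $v=t_2$. By symmetry it is enough to compare the
poles at $v=t_2$. In view of \eqref{resw}, and with $y=t_{21}$, this amounts to
\[
[k+1]_+\Bigl([1][y+2k+1][y-k-1]_++[2k+1][y-1][y+k+1]_+\Bigr)
=[k]_+[2k+2][y][y+k]_+ .
\]
All three terms are theta functions of order two in $y$ with the same
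multipliers. The two sides agree at $y=0$ and at $y=1$, so they are equal.

\section{Gauss Decomposition of the $R$-matrix}

Let $U(u)$ be the part of $\cF_{12}$ that contains no currents. By \eqref{DI}
and \eqref{Ktheta}, it is unipotent with off-diagonal entries
\begin{gather*}
U_{-0}^{0-}=-\gamma_{k-1}(-u),\qquad U_{0+}^{+0}=-\gamma_k(-u),\\
U_{00}^{+-}=-\gamma_k(\hf-u),\qquad U_{-+}^{00}=-\gamma_{k-1}(-\hf-u),\qquad
U_{-+}^{+-}=\Omega(-u).
\end{gather*}
Here $\Omega(v)=w_v(0,-\hf)/[1]$ with $k$ replaced by $k-1$. The shifts of $k$
come from the conjugation by $\cK_1$. The corresponding part of $\cF_{21}$ is
$\check U(u)=\Pi U(-u)\Pi$. We have to show that
\[
N(u):=\check U(u)^{-1}\bR(u,k)\,U(u)
\]
equals $D(u)$. Both $N$ and $D$ satisfy the inversion relation \eqref{inv}.
Hence, if they agree on a basis vector $|ij\rangle$, they also agree on
$|ji\rangle$.

The matrix $U$ fixes $|{\pm\pm}\rangle$, $|{-0}\rangle$, $|{0+}\rangle$ and
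$|{-+}\rangle$. For these vectors, the claim is that the column $(ij)$ of $\bR$
equals $D_{ij}$ times that of $\check U$. This is visible from Section 2.2,
except for the equality of $\Omega(u)$ with
\[
\frac{R_{+-}^{-+}}{D_{-+}}
=\frac{[2k-1+u][1][u+\thf]}{[2k-1][u][u+\hf]}
-G_k^-\frac{[2k+\hf+u][1]}{[2k-1][u+\hf]}.
\]
Both functions have exponent $2k$ and simple poles at $0$ and $-\hf$. By
\eqref{resw}, both behave like $[1][\thf]/([\hf][u])$ near $u=0$. So their
difference is a constant multiple of $[u+2k+\hf]/[u+\hf]$. At $u=-\thf$, one of
the two terms of $w[B_u](0,-\hf)$ vanishes, and the other gives
$\Omega(-\thf)=G_k^-$. The displayed function takes the same value there, so the
constant is zero.

Only $|00\rangle$ remains. We see directly that
$R_{-+}^{00}+R_{-+}^{-+}U_{-+}^{00}=0$. Therefore
$N|00\rangle=d(u)|00\rangle+d'(u)|{+-}\rangle$, where
\[
d(u)=R_{00}^{00}-\frac{[k+1+u]_+[k-1-u]_+[1]^2[u]}
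{[k+\hf]_+[k-\hf]_+[u+\hf][u+1][u+\thf]}.
\]
The inversion relation gives $d(u)d(-u)=1$ and $d'=0$. The functions $d$ and
$D_{00}$ have exponent $-1$. The poles of the two terms of $d$ at $u=-\thf$
cancel. Near $u=-\hf$, both $d$ and $D_{00}$ behave like $[1]/[u+\hf]$. Hence
$d=D_{00}+C[u]/[u+1]$ with a constant $C$. Since $d$ has a pole at $-\hf$, the
relation $d(u)d(-u)=1$ forces $d(\hf)=0$. As $D_{00}(\hf)=0$, we get $C=0$.
This proves $N=D$.

\begin{thebibliography}{99}
\bibitem{ABRR} D. Arnaudon, E. Buffenoir, E. Ragoucy and Ph. Roche, Universal
solutions of quantum dynamical Yang--Baxter equations, Lett. Math. Phys.
{\bf 44} (1998), 201--214.
\bibitem{AJMP} Y. Asai, M. Jimbo, T. Miwa and Y. Pugai, Bosonization of vertex
operators for the $A^{(1)}_{n-1}$ face model, J. Phys. A {\bf 29} (1996),
6595--6616.
\bibitem{DK1} J. Ding and S. Khoroshkin, On the FRTS approach to quantized
current algebras, arXiv:math/9804140.
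\bibitem{DK2} J. Ding and S. Khoroshkin, Universal $R$-matrix for quantum affine
algebras $U_q(\att)$ and $U_q(\widehat{osp}(1|2))$ with Drinfeld
comultiplication, Adv. Math. {\bf 189} (2004), 413--438.
\bibitem{EF} B. Enriquez and G. Felder, Elliptic quantum groups
$E_{\tau,\eta}(\mathfrak{sl}_2)$ and quasi-Hopf algebras, Comm. Math. Phys.
{\bf 195} (1998), 651--689.
\bibitem{EKP} B. Enriquez, S. Khoroshkin and S. Pakuliak, Weight functions and
Drinfeld currents, Comm. Math. Phys. {\bf 276} (2007), 691--725.
\bibitem{Felder} G. Felder, Elliptic quantum groups, in Proc. XIth ICMP (Paris,
1994), International Press, 1995, 211--218.
\bibitem{HJKOS} Y. Hara, M. Jimbo, H. Konno, S. Odake and J. Shiraishi, Free
field approach to the dilute $A_L$ models, J. Math. Phys. {\bf 40} (1999),
3791--3826.
\bibitem{JKOS1} M. Jimbo, H. Konno, S. Odake and J. Shiraishi, Quasi-Hopf
twistors for elliptic quantum groups, Transform. Groups {\bf 4} (1999),
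303--327.
\bibitem{JKOS2} M. Jimbo, H. Konno, S. Odake and J. Shiraishi, Elliptic algebra
$U_{q,p}(\widehat{\mathfrak{sl}}_2)$: Drinfeld currents and vertex operators,
Comm. Math. Phys. {\bf 199} (1999), 605--647.
\bibitem{KS} S. Khoroshkin and A. Shapiro, Weight function for the quantum
affine algebra $U_q(\att)$, arXiv:1009.1933.
\bibitem{KK1} T. Kojima and H. Konno, The elliptic algebra
$U_{q,p}(\widehat{\mathfrak{sl}}_N)$ and the Drinfeld realization of the
elliptic quantum group ${\cal B}_{q,\lambda}(\widehat{\mathfrak{sl}}_N)$,
Comm. Math. Phys. {\bf 239} (2003), 405--447.
\bibitem{KK} T. Kojima and H. Konno, The Drinfeld realization of the elliptic
quantum group ${\cal B}_{q,\lambda}(\att)$, arXiv:math/0401055.
\bibitem{Konno} H. Konno, An elliptic algebra
$U_{q,p}(\widehat{\mathfrak{sl}}_2)$ and the fusion RSOS model, Comm. Math.
Phys. {\bf 195} (1998), 373--403.
\bibitem{Konno2} H. Konno, Elliptic quantum groups
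$U_{q,p}(\widehat{\mathfrak{gl}}_N)$ and $E_{q,p}(\widehat{\mathfrak{gl}}_N)$,
arXiv:1603.04129.
\bibitem{Kuniba} A. Kuniba, Exact solution of solid-on-solid models for twisted
affine Lie algebras $A^{(2)}_{2n-1}$ and $A^{(2)}_{2n}$, Nucl. Phys. B
{\bf 355} (1991), 801--821.
\bibitem{Shapiro} A. Shapiro, Three realizations of quantum affine algebra
$U_q(\att)$, arXiv:1009.1932.
\bibitem{WNS} S. O. Warnaar, B. Nienhuis and K. A. Seaton, New construction of
solvable lattice models including an Ising model in a field, Phys. Rev. Lett.
{\bf 69} (1992), 710--712.
\end{thebibliography}

\end{document}
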